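\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\title{Fuglede's Conjecture for Sets\\of Three-Prime Cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Coven--Meyerowitz conditions make a set both a tile and a spectral set. With three primes, a mask can also have unsupported cyclotomic divisors, and these give orthogonal characters that the conditions do not predict. We ask whether such characters can belong to a spectrum.
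Let $p<q<r$ be primes, and let $N$ be any modulus, odd if $p>2$. We prove that every spectral subset of $\ZZ_N$ with $pqr$ elements satisfies (T1) and (T2) and tiles, and that none of its spectra uses an unsupported divisor. There is no bound on the exponents or on the number of prime factors of $N$. The theorem covers all sets of $pqr$ elements in $\ZZ_{p^aq^br^c}$ and all sets of $2qr$ integers. Together with the two-prime theorem and a separate argument for a few odd sizes, it shows that every spectral set of fewer than $60$ integers tiles. So does every bounded spectral subset of $\RR$ of measure one with a spectrum of period less than $60$.
The proof rests on a trace formula for each digit of the modulus, a digit-deletion argument, and a congruence for the sizes of residue classes.
\end{abstract}

\section{Introduction and main results}
The cyclotomic zeros of a finite set govern both its tilings and its orthogonal bases of characters. In a tiling, the prime-power zeros are forced by counting. In an orthogonal basis, two characters may be orthogonal because of a zero of mixed order, and such a zero need not come with any prime-power zero. This is the central difficulty in proving that spectral sets tile. We overcome it for sets whose cardinality is a product of three distinct primes, subject to one parity condition on the modulus.

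For $A\subset\ZZ_N$, let $A(X)=\sum_{a\in A}X^a$, and let $S_A$ be the set of prime powers $s\mid N$ for which the cyclotomic polynomial $\Phi_s$ divides $A(X)$. The conditions of Coven and Meyerowitz \cite{CM} are
\begin{align*}
 \mathrm{(T1)}\quad &|A|=\prod_{s\in S_A}\Phi_s(1),\\
 \mathrm{(T2)}\quad &\Phi_{s_1\cdots s_j}\mid A(X)
 \quad\text{for all pairwise coprime }s_1,\ldots,s_j\in S_A.
\end{align*}
Two sets $A,B\subset\ZZ_N$ of the same size $n$ form a \emph{spectral pair} if the matrix
\[
 H=\bigl(e^{2\pi\ii ab/N}\bigr)_{a\in A,\,b\in B}
\]
satisfies $HH^*=nI$. Then $A$ is \emph{spectral} and $B$ is a \emph{spectrum} of $A$. Spectra of finite subsets of $\ZZ$ are defined in the same way, with frequencies in $\RR/\ZZ$. A spectrum of a set $\Omega\subset\RR$ is a set of frequencies whose exponentials form an orthogonal basis of $L^2(\Omega)$.

Fuglede \cite{Fuglede} conjectured that spectral sets and translational tiles are the same. This fails in dimensions two and higher \cite{Tao,ZhangPlane}. In dimension one, the problem reduces to finite cyclic groups \cite{DL,FS}. There (T1) and (T2) imply both tiling \cite{CM} and spectrality \cite{Laba}. Tiles satisfy (T1) by \cite{CM}. \L aba and Londner proved (T2) for tiles of size $pqr$ in $\ZZ_{(pqr)^2}$ \cite{LLodd,LLeven}, and a recent preprint of Prajapati proves it for all tiles \cite{Prajapati}. The remaining direction is from spectrality to tiling.

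That direction has been proved for the group orders $p^aq$ \cite{MK}, $pqr$ \cite{Shi}, $pqrs$ \cite{KMSV} and $p^aqr$ \cite{ZhangRing}. More recently, Tan and Zhang proved it for all square-free orders \cite{TZsf}, and Song and Wang for all orders $p^aq^b$ \cite{SW}. None of these results permits three repeated primes. With no restriction on the modulus, it is known for sets of at most five elements \cite{KM}.

Three primes bring a new obstacle. Kiss, \L aba, Marshall and Somlai \cite{KLMS} call a divisor $\Phi_s\mid A$ \emph{unsupported} when all primes of $s$ divide $|A|$ but no prime-power component of $s$ lies in $S_A$. They exclude such divisors for tiles in two-prime groups. Tan and Zhang \cite{TZ} construct them for tiles of size $pqr$. Their smallest example is
\begin{equation}\label{eq:example}
 A=\{0,2,3,4,6\}+\{0,30,\ldots,150\}\subset\ZZ_{180},
 \qquad S_A=\{4,5,9\},\qquad \Phi_6\mid A.
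\end{equation}
Thus a set of size $pqr$ can have more orthogonality relations than (T2) provides. Our main theorem shows that they produce no new spectra.

\begin{theorem}[Three-prime cardinality]\label{thm:main}
Let $p<q<r$ be primes, and let $(A,B)$ be a spectral pair in $\ZZ_N$ with $|A|=pqr$. If $p>2$, assume that $N$ is odd. Then $A$ and $B$ satisfy \textup{(T1)} and \textup{(T2)}, and both tile $\ZZ_N$. Writing $k_\ell=v_\ell(N)$, there are exponents $1\le e_\ell\le k_\ell$ such that
\[
 S_A=\{\ell^{e_\ell}:\ell=p,q,r\},\qquad
 S_B=\{\ell^{k_\ell+1-e_\ell}:\ell=p,q,r\}.
\]
The order of every nonzero element of $B-B$ has a prime-power component in $S_A$.
\end{theorem}

For the set \eqref{eq:example}, the characters $0$ and $30$ are orthogonal, but the last assertion shows that no spectrum contains both. The parity condition is automatic when $N$ has no primes other than $p,q,r$.

\begin{corollary}[Three-prime groups]\label{cor:groups}
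For all $a,b,c\ge1$, a subset of $\ZZ_{p^aq^br^c}$ with $pqr$ elements is spectral if and only if it tiles.
\end{corollary}

The forward implication is Theorem~\ref{thm:main}, and the reverse one follows from \cite{CM,Prajapati,Laba}. When $p=2$, the modulus in Theorem~\ref{thm:main} is arbitrary. This leads to results on the integers and the line.

\begin{theorem}[The integers and the line]\label{thm:line}
Suppose that $n<60$, or that $n=2qr$ for distinct odd primes $q,r$.
\begin{enumerate}
\item[\textup{(i)}] Every spectral set of $n$ integers tiles $\ZZ$.
\item[\textup{(ii)}] If a bounded measurable set $\Omega\subset\RR$ of measure one has a spectrum $\Lambda$ with $\Lambda+n=\Lambda$, then $\Omega$ tiles $\RR$.
\end{enumerate}
\end{theorem}

Every spectrum of such a set $\Omega$ has a positive integer period \cite{IK}, so (ii) restricts only the value of that period.

We do not settle the case in which $pqr$ is odd and $N$ is even; Remark~\ref{rem:two} locates the step that fails. Nor do we treat all cardinalities in three-prime groups. The proof of Theorem~\ref{thm:main} is self-contained. Theorem~\ref{thm:line} also uses results of \cite{CM,SW,FS}, which are stated in Section~\ref{sec:small}.

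The closest earlier argument is the prime-coordinate elimination of Tan and Zhang \cite{TZsf}. For an odd prime dividing $N$ once, they write the Gram matrices of the column classes as block-diagonal matrices plus a common off-diagonal part. They show that this part vanishes if the prime does not divide $|A|$. We start from their decomposition, apply it to one digit of an arbitrary prime power, and determine its structure when the off-diagonal part does not vanish. Commutation between row-class and column-space projections is also used by Song and Wang \cite{SW}. Deleting a digit is related to the reductions of Malikiosis \cite{Malikiosis}, and the independent shifts used to undo the deletion have a counterpart for tilings in \cite{Prajapati}.

\subsection{Outline of the proof}
We expand every prime-power coordinate in digits and call a digit level active if some orthogonality relation needs it. An inactive level can be deleted, so in a minimal counterexample every level is active.

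At an active level of an odd prime $\ell$, a trace formula shows that $\ell$ divides $n=|A|$. It also shows that $n/\ell$ divides the products of certain class sizes of $A$ and $B$. If $n=pqr$, this leaves room for only one level at $r$. A second level at $q$ would make the size of every $q$-adic class of $A$ a multiple of $r$, and some class would have fewer than $pr$ points. A congruence modulo $p$ then confines each class of $B$ modulo $r$ to a single $q$-coordinate, so that $|B|\le pr$. Hence only $p$ can have more than one level, and counting finishes the proof.

\section{Digit and tiling preliminaries}\label{sec:prelim}
Let $(A,B)$ be a spectral pair of size $n$ in $\ZZ_N$, with $N=\prod\ell^{k_\ell}$. We call the elements of $A$ \emph{rows} and those of $B$ \emph{columns}. By the Chinese remainder theorem, after multiplying each coordinate of $B$ by a unit, we may regard both sets as subsets of $\prod\ZZ_{\ell^{k_\ell}}$ with
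\[
 H(a,b)=\prod_{\ell\mid N}\exp\bigl(2\pi\ii\,a_\ell b_\ell/\ell^{k_\ell}\bigr).
\]
This changes neither the cyclotomic divisors of order dividing $N$, nor the orders of differences, nor the property of tiling. Write $\zeta_s=e^{2\pi\ii/s}$.

Fix a prime $\ell\mid N$ and put $k=k_\ell$. Number the base-$\ell$ digits in opposite directions on the two sides:
\[
 a_\ell=\sum_{e=1}^k a^{(e)}\ell^{e-1},\qquad
 b_\ell=\sum_{e=1}^k b^{(e)}\ell^{k-e}.
\]
The \emph{$\ell$-level} of two rows with $a_\ell\ne a'_\ell$ is the least $e$ at which their digits differ. For two columns it is the greatest such $e$. Thus two columns have $\ell$-level $e$ exactly when $\ell^e$ is the $\ell$-part of the order of their difference.

For $0\le j\le k$, a \emph{row class of depth $j$} consists of the rows with prescribed digits $a^{(1)},\ldots,a^{(j)}$. A \emph{column class of depth $j$} consists of the columns with prescribed digits $b^{(j+1)},\ldots,b^{(k)}$. As $j$ increases, row classes shrink and column classes grow. At level $e$, a row class $C$ of depth $e-1$ and a column class $D$ of depth $e$ split into their \emph{children}
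\[
 C_x=\{a\in C:a^{(e)}=x\},\qquad D_y=\{b\in D:b^{(e)}=y\}
 \qquad(0\le x,y<\ell),
\]
some of which may be empty. Interchanging $A$ and $B$ replaces level $e$ by $k+1-e$ and depth $j$ by $k-j$.

Let $K(a,b)$ be $H(a,b)$ with its $\ell$-factor removed. Its values lie in $\QQ(\zeta_{N/\ell^k})$. The next lemma is the usual description of a vanishing sum at one prime. It holds for arbitrary lists of rows and columns.

\begin{lemma}[Coefficient comparison]\label{lem:comparison}
Two rows $a,a'$ of $\ell$-level $e$ are orthogonal if and only if, for every column class $D$ of depth $e$, the sum
\begin{equation}\label{eq:gamma}
 \sum_{b\in D_y}K(a,b)\overline{K(a',b)}
\end{equation}
is independent of $y$. Two columns $b,b'$ of $\ell$-level $e$ are orthogonal if and only if, for every row class $C$ of depth $e-1$, the sum $\sum_{a\in C_x}K(a,b)\overline{K(a,b')}$ is independent of $x$.
\end{lemma}
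\begin{proof}
The $\ell$-factor of $H(a,b)\overline{H(a',b)}$ is $\xi^{b_\ell}$, where $\xi$ has order $\ell^{k-e+1}$. The minimal polynomial of $\xi$ over $\QQ(\zeta_{N/\ell^k})$ is $\sum_{y=0}^{\ell-1}X^{y\ell^{k-e}}$. A polynomial of degree less than $\ell^{k-e+1}$ is a multiple of it exactly when its coefficients do not depend on the leading digit of the exponent. That digit is $b^{(e)}$, and the remaining digits specify $D$. The second statement follows by symmetry.
\end{proof}

\begin{lemma}[Differences in one or two coordinates]\label{lem:few}
Let $s\ne\ell$ be primes.
\begin{enumerate}
\item[\textup{(a)}] Suppose that two columns have $\ell$-level $e$ and agree outside the coordinates $\ell$ and $s$. Then, for every row class $C$ of depth $e-1$ at $\ell$, the sizes $|C_x|$ are congruent modulo $s$.
\item[\textup{(b)}] If $s\nmid n$, no two columns differ only in the $s$-coordinate. If $s\parallel n$, all pairs of columns that differ only there have the same $s$-level $e$, and $s^e$ is the only power of $s$ in $S_A$. In that case, at most $s$ columns can agree outside the $s$-coordinate.
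\end{enumerate}
The corresponding statements hold with $A$ and $B$ interchanged.
\end{lemma}
\begin{proof}
In (a), the terms $K(a,b)\overline{K(a,b')}$ are roots of unity of $s$-power order. Apply the homomorphism $\ZZ[\zeta_{s^m}]\to\ZZ/s\ZZ$, $\zeta_{s^m}\mapsto1$, to the equalities in Lemma~\ref{lem:comparison}.

In (b), a pair of level $e$ gives $\Phi_{s^e}\mid A$. Each such factor has value $s$ at $X=1$, so there are at most $v_s(n)$ of them. Columns that pairwise have level $e$ have distinct digits at that level.
\end{proof}

Call $(A,B)$ \emph{standard} if there are sets $I_\ell\subset\{1,\ldots,k_\ell\}$, with $\prod\ell^{|I_\ell|}=n$, that have the following property:
\begin{quote}
Any two distinct rows, and any two distinct columns, have $\ell$-level in $I_\ell$ for at least one prime $\ell$.
\end{quote}
The family $I=(I_\ell)$ is the \emph{type} of the pair. The complement in the next lemma is that of Coven and Meyerowitz, written in digits.

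\begin{lemma}[Standard pairs]\label{lem:standard}
If $(A,B)$ is standard of type $I$, then $A$ tiles $\ZZ_N$ with a complement depending only on $I$, and $B$ tiles as well. Both sets satisfy \textup{(T1)} and \textup{(T2)}, with
\[
 S_A=\{\ell^e:e\in I_\ell\},\qquad
 S_B=\{\ell^{k_\ell+1-e}:e\in I_\ell\}.
\]
In particular, each of $A$ and $B$ determines the type.
\end{lemma}
\begin{proof}
Let $T=\prod T_\ell$, where $T_\ell$ consists of the residues whose digits vanish at the levels in $I_\ell$, in the numbering used for rows. Two elements of $T$ never have $\ell$-level in $I_\ell$. The level depends only on the difference, so $(A-A)\cap(T-T)=\{0\}$. Since $|T|=N/n$, we have $A\oplus T=\ZZ_N$.

The mask of $T_\ell$ is the product of $\Phi_{\ell^e}$ over the levels $e\notin I_\ell$. Suppose that the order of a nontrivial character is a product of powers $\ell^e$, $e\in I_\ell$, of distinct primes. Its sum over $T$ is then nonzero, so its sum over $A$ vanishes. The prime-power factors obtained in this way contribute $n$ at $X=1$, and there can be no others. This proves the assertions about $A$. Those about $B$ follow by symmetry.
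\end{proof}

\section{Deleting an inactive level}\label{sec:delete}
Keep the prime $\ell$ fixed. For $C\subset A$, let $E_C$ be the coordinate projection of $\CC^A$ onto $\CC^C$. For $D\subset B$, let $F_D$ be the orthogonal projection onto the span of the columns of $H$ indexed by $D$. Then
\begin{equation}\label{eq:projection}
 F_D(a,a')=\frac1n\sum_{b\in D}H(a,b)\overline{H(a',b)},
 \qquad \tr(E_CF_D)=\frac{|C||D|}{n}.
\end{equation}
Let $a,a'$ have level $e$, with digits $x,x'$ at that level, and let $D$ be a column class of depth $e$. Denote the common value of \eqref{eq:gamma} by $\gamma(a,a';D)$. The $\ell$-factor of $H(a,b)\overline{H(a',b)}$ is constant on each $D_y$, and
\begin{equation}\label{eq:entry}
 F_{D_y}(a,a')=\frac{\omega}{n}\,\zeta_\ell^{(x-x')y}\,\gamma(a,a';D),
\end{equation}
where the root of unity $\omega$ does not depend on $y$.

\begin{lemma}[Classes of equal depth]\label{lem:commute}
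If $C$ is a row class and $D$ a column class of the same depth, then $E_C$ and $F_D$ commute. Consequently, the submatrix of $H$ on $C\times D$ has rank $|C||D|/n$, and $n\mid|C||D|$.
\end{lemma}
\begin{proof}
Let the depth be $j$. Two rows in different classes of depth $j$ have some level $e\le j$. The class $D$ is a union of column classes of depth $e$, and the sum of \eqref{eq:entry} over $y$ is zero. Hence $F_D(a,a')=0$, which gives the commutation. The product $E_CF_D$ is then a projection, so its rank equals its trace.
\end{proof}

Level $e$ is \emph{inactive} if all the numbers $\gamma(a,a';D)$ at that level vanish, and \emph{active} otherwise. By \eqref{eq:entry} and Lemma~\ref{lem:commute}, it is inactive exactly when $E_C$ and $F_D$ commute for all row classes $C$ of depth $e$ and all column classes $D$ of depth $e-1$. This condition is symmetric in $A$ and $B$, since the unitary matrix $n^{-1/2}H$ interchanges the two kinds of projection.

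\begin{proposition}[Deletion]\label{prop:delete}
Suppose that level $e$ of $\ell$ is inactive. Deleting that digit from all rows and columns gives a spectral pair of size $n$ in $\ZZ_{N/\ell}$. If every spectral pair of size $n$ in $\ZZ_{N/\ell}$ is standard, then $(A,B)$ is standard.
\end{proposition}
\begin{proof}
We allow some freedom in the deletion. Assign a vector $c(C)\in(\ZZ/\ell\ZZ)^{k-e}$ to each row class $C$ of depth $e$. For $a\in C$, add this vector to $(a^{(e+1)},\ldots,a^{(k)})$, without carries, and then delete $a^{(e)}$. Call the resulting list $A^c$. Let $B'$ be the list obtained by deleting $b^{(e)}$ from every column. We keep the old labels for the remaining levels. The matrix $K$ is unchanged.

Consider two distinct rows. If their $\ell$-coordinates agree, their inner product is unchanged. If their level is greater than $e$, they receive the same shift, and the conditions of Lemma~\ref{lem:comparison} are unchanged. If their level is less than $e$, the new conditions are sums of the old ones over the deleted digit. If their level is $e$, the new $\ell$-factor in their inner product is constant on each old class $D_y$ in \eqref{eq:gamma}, and all those sums vanish by inactivity. Thus the rows of $A^c$ are orthogonal on $B'$. The matrix is square, so neither list has repetitions, and $(A^c,B')$ is a spectral pair.

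Now suppose that all spectral pairs of size $n$ in $\ZZ_{N/\ell}$ are standard. By Lemma~\ref{lem:standard}, the pairs $(A^c,B')$ have one common type $I$, determined by $B'$. Take distinct $a,a'\in A$. If they do not have $\ell$-level $e$, their levels at every prime are the same in $A$ and in $A^0$, so one of these levels belongs to the type. If they do have $\ell$-level $e$, choose $c$ so that their images have equal $\ell$-coordinates. They must then have $s$-level in $I_s$ for some $s\ne\ell$, and the $s$-coordinate has not been altered. This proves the required property of the rows.

The symmetric argument applies to the columns. It gives the same type, because that type is also determined by $A^0$.
\end{proof}

Call a spectral pair \emph{reduced} if every level of every prime dividing $N$ is active. By induction, to prove that all spectral pairs of size $n$ in $\ZZ_N$ are standard, it suffices to treat the reduced pairs of size $n$ whose modulus divides $N$.

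\section{The trace formula at an odd prime}\label{sec:trace}
At an active level, the projections of the row and column children do not all commute. For an odd prime, their failure to commute is measured by one integer for each pair of parent classes.

\begin{proposition}[Trace formula]\label{prop:trace}
Let $\ell$ be odd, let $C$ be a row class of depth $e-1$, and let $D$ be a column class of depth $e$. There are nonnegative integers $t=t(C,D)$ and $w_{xy}$ such that, for all $x,y$,
\begin{equation}\label{eq:trace}
 \frac{|C_x||D_y|}{n}=w_{xy}+\frac t\ell,
 \qquad t\le|C_x|,\qquad t\le|D_y|.
\end{equation}
Level $e$ is active if and only if $t(C,D)>0$ for some $C,D$. In that case $\ell\mid n$.
\end{proposition}
\begin{proof}
Put $E_x=E_{C_x}$ and $P_y=E_CF_{D_y}$. By Lemma~\ref{lem:commute}, the $P_y$ are mutually orthogonal projections, and their sum $E_CF_D$ commutes with every $E_x$. We work on the range $W$ of this sum, with the block decomposition $W=\bigoplus_xE_xW$.

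Let $Z=\sum_x\zeta_\ell^xE_x$. By \eqref{eq:entry}, the off-diagonal blocks of $Z^{-y}P_yZ^y$ do not depend on $y$. Its diagonal blocks are those of $P_y$. We can therefore write
\[
 Z^{-y}P_yZ^y=\Delta_y+\Gamma,\qquad \sum_y\Delta_y=I,
\]
where $\Delta_y$ is block diagonal, $\Gamma$ has zero diagonal blocks, and all these operators are Hermitian.

Subtract the identities $(\Delta_y+\Gamma)^2=\Delta_y+\Gamma$ for two indices $y,y'$, and take the off-diagonal blocks. This gives
\[
 (\Delta_y-\Delta_{y'})\Gamma+\Gamma(\Delta_y-\Delta_{y'})=0.
\]
Averaging over $y'$ shows that $Y_y=\Delta_y-I/\ell$ anticommutes with $\Gamma$. The projection identity now reads
\begin{equation}\label{eq:quadratic}
 Y_y^2+\Gamma^2+\Bigl(\frac2\ell-1\Bigr)(Y_y+\Gamma)
 =\Bigl(\frac1\ell-\frac1{\ell^2}\Bigr)I.
\end{equation}
The operator $\Gamma$ commutes with $Y_y^2$. Since $\ell\ne2$, equation \eqref{eq:quadratic} shows that it also commutes with $Y_y$. Hence $Y_y\Gamma=\Gamma Y_y=0$.

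Write $W=W_0\oplus W_1$, where $W_0$ is the kernel and $W_1$ the range of $\Gamma$. On $W_1$, every $Y_y$ is zero. On $W_0$, every $\Delta_y$ is a projection, so $Y_y$ is invertible there. Thus $W_1=\ker Y_0$. As $Y_0$ is block diagonal, both $W_0$ and $W_1$ are invariant under every $E_x$.

On $W_0$, the product $E_x\Delta_y$ is a projection; let $w_{xy}$ be its rank. On $W_1$, all the projections $Z^{-y}P_yZ^y$ coincide with $P=\Gamma+I/\ell$, and $E_xPE_x=E_x/\ell$. Put $t=\rank P$. Then
\[
 \dim E_xW_1\le t=\tr P=\frac1\ell\dim W_1
\]
for each $x$. Summing over $x$ forces equality, so $\dim E_xW_1=t$. It follows that $\tr(E_xP_y)=w_{xy}+t/\ell$, and \eqref{eq:projection} gives the identity in \eqref{eq:trace}. Also $t\le|C_x|$ and $t\le\rank P_y\le|D_y|$.

We have $t>0$ exactly when $\Gamma\ne0$. By \eqref{eq:entry}, this happens for some $C,D$ exactly when the level is active. Finally, if $t>0$, the matrix $nE_xF_{D_y}E_x$ has the eigenvalue $n/\ell$. Its entries are algebraic integers, so $n/\ell\in\ZZ$.
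\end{proof}

\begin{corollary}[Removing odd primes]\label{cor:remove}
If $\ell$ is odd and $\ell\nmid n$, deleting the whole $\ell$-coordinate gives a spectral pair of size $n$. In a reduced pair, every odd prime dividing $N$ divides $n$.
\end{corollary}
\begin{proof}
Every level of $\ell$ is inactive by Proposition~\ref{prop:trace}. Apply Proposition~\ref{prop:delete} repeatedly.
\end{proof}

For $k_\ell=1$, this is the elimination theorem of \cite{TZsf}.

\begin{remark}[The prime two]\label{rem:two}
For $\ell=2$, the linear term in \eqref{eq:quadratic} disappears, and the argument gives no trace formula. The same exception arises in \cite{TZsf}. We will not need the formula at the smallest prime of $n$, so no difficulty occurs when $n=2qr$. When $n$ is odd, however, we cannot remove the $2$-coordinate. This is the only reason for the parity condition in Theorem~\ref{thm:main}.
\end{remark}

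\section{Excluding a second active level}\label{sec:exclude}
For a fixed odd prime $\ell$, let $\alpha_j$ and $\beta_j$ be the greatest common divisors of the sizes of the row classes and of the column classes of depth $j$. Then
\[
 \alpha_k\mid\cdots\mid\alpha_0=n,\qquad
 \beta_0\mid\cdots\mid\beta_k=n.
\]
Lemma~\ref{lem:commute} and Proposition~\ref{prop:trace} give
\begin{equation}\label{eq:gcd}
 n\mid\alpha_j\beta_j\quad(0\le j\le k),\qquad
 n\mid\ell\,\alpha_e\beta_{e-1}\quad(1\le e\le k).
\end{equation}
The inequalities in \eqref{eq:trace} also show that, at an active level, some row class and some column class have $\ell$ nonempty children.

\begin{lemma}[Two active levels]\label{lem:twolevels}
Let $(A,B)$ be reduced, let $\ell\parallel n$ be odd, and suppose that $k_\ell\ge2$. Then $n/\ell$ has a divisor $g$ with
\[
 \ell<g<n/\ell
\]
such that, after interchanging $A$ and $B$ if necessary, the size of every row class at $\ell$ is a multiple of $g$.
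\end{lemma}
\begin{proof}
Put $m=n/\ell$. By \eqref{eq:gcd}, $\ell$ divides $\alpha_1$ or $\beta_1$. Interchanging the two sets turns $\alpha_1$ into $\beta_{k-1}$, and $\beta_1\mid\beta_{k-1}$. We may therefore assume that $\beta_{k-1}=\ell h$, where $h\mid m$. Put $g=m/h$.

Level $k$ is active, so there are $\ell$ nonempty column classes of depth $k-1$. Thus $\ell h\le m$, or $g\ge\ell$. Equality is impossible because $\ell\nmid m$. The second relation in \eqref{eq:gcd} gives $m\mid\alpha_k\ell h$, and hence $g\mid\alpha_k$. Since at least two levels are active, there are at least $2\ell-1$ nonempty row classes of depth $k$. Consequently $g\le\alpha_k<m$.
\end{proof}

For $n=pqr$, this rules out a second level at $r$. At $q$ it leaves one possibility, which the next argument excludes.

\begin{proposition}[The two larger primes]\label{prop:larger}
Let $(A,B)$ be a reduced pair of size $pqr$, where $p<q<r$, and suppose that $N$ has no other prime factors. Then $k_q\le1$ and $k_r\le1$.
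\end{proposition}
\begin{proof}
The number $pq$ has no proper divisor greater than $r$, so $k_r\le1$ by Lemma~\ref{lem:twolevels}.

Suppose that $k_q\ge2$. The only proper divisor of $pr$ greater than $q$ is $r$. We may therefore assume that the size of every row class at $q$ is a multiple of $r$. Call the integer $|C|/r$ the \emph{weight} of such a class. The total weight is $pq$.

Level $1$ is active, so all $q$ row classes of depth $1$ are nonempty. Level $2$ is active, so one of them has $q$ nonempty children, and hence weight at least $q>p$. Their average weight is $p$. Thus some class $U$ of depth $1$ has weight $u$ with $1\le u<p$.

We claim that, at every level $e$ of $q$, some row class has children whose sizes are not all congruent modulo $p$. For $e=1$, congruence of the $q$ sizes would give $pqr\equiv qur\pmod p$, which is false. For $e\ge2$, choose a nonempty class $C\subset U$ of depth $e-1$. Its weight is less than $q$, so it has an empty child. It also has a child of weight between $1$ and $p-1$, whose size is not divisible by $p$. This proves the claim.

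Two columns with the same $r$-coordinate agree outside the coordinates $q$ and $p$. By the claim and Lemma~\ref{lem:few}(a), they must also have the same $q$-coordinate. Lemma~\ref{lem:few}(b) then allows at most $p$ columns with any given $r$-coordinate. Since $k_r\le1$, this gives $|B|\le pr$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove that $(A,B)$ is standard. The parity condition passes to divisors of $N$, so we may assume that the pair is reduced. By Corollary~\ref{cor:remove} and the parity condition, $N$ has no prime factors other than $p,q,r$. Proposition~\ref{prop:larger} gives $k_q,k_r\le1$.

Group the columns according to their $q$- and $r$-coordinates. By Lemma~\ref{lem:few}(b), every group has at most $p$ elements. As $|B|=pqr$, we have $k_q=k_r=1$, and every group has exactly $p$ elements. All pairs within a group have one $p$-level $e$, and $p^e$ is the only power of $p$ in $S_A$.

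In the same way, the rows fall into groups of $p$ elements, all pairs within a group having one $p$-level $e'$. The rows in such a group agree in their first $e'-1$ digits and take every value in the next one. Hence $\Phi_{p^{e'}}\mid A$, and $e'=e$. The pair is therefore standard, with $I_p=\{e\}$ and $I_q=I_r=\{1\}$.

Thus every pair satisfying the hypotheses is standard. Its type has one level $e_\ell$ at each of $p,q,r$, and Lemma~\ref{lem:standard} gives the tilings, the two conditions, and the signatures. Two distinct columns have $\ell$-level $e_\ell$ for some $\ell$, so $\ell^{e_\ell}$ is a component of the order of their difference.
\end{proof}

\section{Small cardinalities and the real line}\label{sec:small}
We use three external results.
\begin{enumerate}
\item[(A)] Song and Wang \cite[Theorem 1]{SW}: for distinct primes $p,q$ and $a,b\ge1$, every nonempty spectral subset of $\ZZ_{p^aq^b}$ tiles that group.
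\item[(B)] Coven and Meyerowitz \cite{CM}: a tile $A$ of $\ZZ_{p^aq^b}$ satisfies (T1) and (T2). A set satisfying these conditions has a tiling complement that depends only on $S_A$.
\item[(C)] Fu and Song \cite{FS}: if a spectrum of a finite set of integers contains $0$, then it lies in $\QQ/\ZZ$.
\end{enumerate}

The integers below $60$ with two distinct odd prime factors are $30$, $42$, $45$, and the products of two distinct odd primes. Theorem~\ref{thm:main} covers $30$ and $42$. For the others, the prime $2$ can be handled directly.

\begin{lemma}[The remaining odd sizes]\label{lem:odd}
If $n=45$, or if $n=qr$ for distinct odd primes $q,r$, then every spectral pair of size $n$ in a cyclic group is standard.
\end{lemma}
\begin{proof}
We may assume that the pair is reduced. By Corollary~\ref{cor:remove}, every odd prime dividing $N$ divides $n$. By Lemma~\ref{lem:few}(b), no two rows and no two columns differ only in the $2$-coordinate. If the odd part of $N$ divides $n$, it must therefore equal $n$, and the pair is standard with all the odd levels in its type.

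For $n=qr$, Lemma~\ref{lem:twolevels} gives $k_q,k_r\le1$, and we are done. For $n=45$, it gives $k_5\le1$. We cannot have $k_5=0$, since (A) would then make $45$ divide a number $2^a3^b$. It remains to exclude $k=k_3\ge3$. From now on, classes and levels refer to the prime $3$.

There are at least five nonempty row classes of depth $2$ and at least five nonempty column classes of depth $1$. Thus $\alpha_2,\beta_1\le9$. By \eqref{eq:gcd}, $15\mid\alpha_2\beta_1$, so one of these numbers is $5$. If $\beta_1=5$, interchanging the sets gives $\alpha_{k-1}=5$ and hence $\alpha_2=5$. We may therefore assume that $\alpha_2=5$. Then $9\mid\beta_2$ by \eqref{eq:gcd}. There are at least three nonempty column classes of depth $2$. Counting shows that, at depth $2$, some row class $U$ has five elements and some column class $D$ has nine.

Both $b^{(k)}$ and $b_5$ are nonconstant on $B$, so some two columns differ in both. Apply Lemma~\ref{lem:comparison} to these columns, and then compare coefficients of the fifth roots of unity. For every row class $C$ of depth $k-1$, we obtain a $3\times5$ array $m$ for which $m(x,z)-m(x',z)$ is independent of $z$. Here $m(x,z)$ is a root of unity of $2$-power order if $C_x$ contains a row with $a_5=z$, and is zero otherwise.

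Reduce this relation modulo the prime above $2$. Any two of the three rows of the resulting $0$--$1$ array are equal or complementary. If all three are equal, the number of ones is a multiple of $3$. Otherwise it is $w+5$, where $w$ is the number of ones in the repeated row. It follows that a class of depth $2$ with five elements has a single $3$-coordinate and takes all five values of $a_5$. Since level $3$ is active, some class of depth $2$ has at least ten elements. Hence at most eight row classes of depth $2$ are nonempty.

By Lemma~\ref{lem:commute}, $H$ has rank one on $U\times D$. As $a_5$ is nonconstant on $U$, the coordinate $b_5$ must be constant on $D$. The nine elements of $D$ therefore take all nine values of $(b^{(1)},b^{(2)})$. Apply Lemma~\ref{lem:few}(a) with $s=2$, first at level $1$ and then at level $2$. Because $n$ is odd, all nine row classes of depth $2$ have odd size. This is a contradiction.
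\end{proof}

\begin{proposition}[A common complement]\label{prop:common}
Let $n$ be as in Theorem~\ref{thm:line}, and let $\Sigma\subset\RR/\ZZ$ have $n$ elements. All subsets of $\ZZ$ with spectrum $\Sigma$ tile $\ZZ$ with one common complement.
\end{proposition}
\begin{proof}
Assume that such a subset exists, and translate $\Sigma$ to contain $0$. By (C), $\Sigma=B/N$ for some $N$ and some $B\subset\ZZ_N$. Every set $A$ with this spectrum injects into $\ZZ_N$ and forms a spectral pair with $B$.

If $n$ has two distinct odd prime factors, the pair is standard by the proof of Theorem~\ref{thm:main} or by Lemma~\ref{lem:odd}. Its type is determined by $B$. Lemma~\ref{lem:standard} gives a common complement in $\ZZ_N$, which lifts to $\ZZ$.

Otherwise, Corollary~\ref{cor:remove} shows that all the sets $A$ have a common spectrum $B'/M$, where $M=2^aq^b$ for an odd prime $q$. Enlarging $M$, we may take $a,b\ge1$. By (A) and (B), it suffices to prove that any two of these sets, say $A_0$ and $A_1$, have the same signature in $\ZZ_M$.

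Let $\ell\in\{2,q\}$, put $A_i=A_1$ for $1\le i<\ell$, and set
\[
 \widetilde A=\bigcup_{i=0}^{\ell-1}(i+\ell A_i)\subset\ZZ_{\ell M}.
\]
This set has the spectrum $\{b+Mj:b\in B',\ 0\le j<\ell\}$. Indeed, rows with different $i$ are orthogonal by summation over $j$, and rows with the same $i$ by summation over $b$. By (A) and (T1), its signature contains $v_\ell(n)+1$ powers of $\ell$, one of which is $\ell$. For $e\ge1$, the polynomial $\Phi_{\ell^{e+1}}(X)=\Phi_{\ell^e}(X^\ell)$ divides its mask exactly when $\Phi_{\ell^e}$ divides both $A_0$ and $A_1$. The two signatures therefore share $v_\ell(n)$ powers of $\ell$. By (T1), they contain no others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Part (i) is contained in Proposition~\ref{prop:common}. For (ii), translate $\Lambda$ to contain $0$, and write $\Lambda=L+n\ZZ$ with $L\subset[0,n)$. The fiberization theorem of Dutkay and Jorgensen \cite{DJ}, in the form given in \cite[Section 3]{FS}, states that $|L|=n$ and that, for almost every $x\in[0,1/n)$, the set
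\[
 A_x=\{j\in\ZZ:x+j/n\in\Omega\}
\]
has $n$ elements and spectrum $L/n$. Let $T\subset\ZZ$ be the common complement from Proposition~\ref{prop:common}. For almost every $x$, the translates of $\Omega$ by $T/n$ cover each point of $x+\ZZ/n$ exactly once. Hence they tile $\RR$.
\end{proof}

\end{document}
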